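\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\Z}{\mathbf Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\sm}{\setminus}

\begin{document}
\title{\bf Hoeffding decompositions for exchangeable arrays:\\ an urn characterization and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which exchangeable arrays over finite sets, of any dimension, admit Hoeffding decompositions. Under a non-redundancy assumption, they are exactly the arrays generated by an urn rule with a single concentration parameter. We then solve this rule when the array carries no non-trivial partition of its indices. Outside the independent case, the urn is carried by a line, a circle, a stable tree, or a stable tree whose branch points contain a second stable tree. We also show that the decomposable graphs are the Erd\H os--R\'enyi graphs, the Ewens--Pitman unions of cliques, and their complements.
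\end{abstract}

\section{Introduction and framework}

\subsection{Overview}

Let $\X$ be a jointly exchangeable array, for instance a random graph, partition, order or tree on the positive integers. We call $\X$ \emph{Hoeffding decomposable} if every statistic of a finite sample is an orthogonal sum of terms of increasing order, the $k$th term being a sum of completely degenerate functions of $k$-point subsamples. See Definition \ref{d:hd}.

For i.i.d.\ sequences this property goes back to Hoeffding [1948]. Peccati [2004] formulated it for symmetric statistics of exchangeable sequences and established it for P\'olya urns. El-Dakkak and Peccati [2008] proved that, with two colors, there are no further non-deterministic examples. El-Dakkak, Peccati and Pr\"unster [2012] gave a combinatorial criterion for any finite number of colors, and used it to exhibit examples that are neither i.i.d.\ nor P\'olya.

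For arrays, the available decompositions are written in terms of latent independent variables (Janson and Nowicki [1991]; Le Minh, Donnet, Massol and Robin [2023]). Their terms are in general not functions of the data. This leads to the following question, whose one-dimensional case is the subject of the papers above.

\medskip
\noindent{\bf Problem:} {\sl Which exchangeable arrays over finite sets admit Hoeffding decompositions in terms of their own observations?}
\medskip

Theorem \ref{t:urn} answers it in all dimensions, under the assumption (\ref{nr}) below: decomposability is equivalent to an explicit urn rule. Our main result, Theorem \ref{t:class}, shows that in higher dimensions this rule forces a geometry. If the array is not independent and carries no non-trivial partition, its urn belongs to one of seven families. Two of these are the rooted and unrooted stable trees, including the Brownian tree, which thus emerge from an orthogonality property that makes no reference to trees. The last family appears to be new. Corollary \ref{c:graph} gives the complete list for graphs.

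Several earlier ideas enter the paper. In dimension one, our rule is that of the kernel based Dirichlet sequences of Berti et al.\ [2023], which Sariev and Savov [2023] identified with the exchangeable measure-valued P\'olya sequences. Lemma \ref{l:spec} is close to their result. The weights of Section \ref{s:tools} behave like negative cardinalities, as in Nguyen [2023]. Up to sign they are modelled on the measures of Harman and Snowden [2022], which were computed for given classes of trees by Harman, Nekrasov and Snowden [2023] and Can and R\"ud [2026]. Here the class is not given in advance. Section \ref{s:proof} borrows from the modular decomposition of Gallai [1967], and its strategy of fixing points follows the work of Cameron [1976] and Adeleke and Neumann [1996] on permutation groups. No classification theorem is used.

\subsection{Exchangeable arrays}

An \emph{array} is a family $\X=\{X_{\mathbf i}\}$ indexed by the non-empty tuples of distinct elements of $V:=\{1,2,\dots\}$, where the entries indexed by $k$-tuples lie in a finite set $D_k$. This includes finite-valued arrays indexed by $V^d$. The array is \emph{exchangeable} if its law is invariant under permutations of $V$, and \emph{trivial} if it is a.s.\ constant.

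The \emph{configuration} $X[\mathbf i]$ is the restriction of $\X$ to the coordinates of $\mathbf i$, relabelled by position. The letters $A,B$ always denote finite subsets of $V$, and $X_A$ is the configuration of $A$ listed in increasing order. We write $A\cup v$ for $A\cup\{v\}$. The \emph{type} of $v\notin A$ over $A$ is $X[A,v]$, and $\mu_A$ denotes its conditional law given $X_A$. An array $\Z$ is \emph{read from} $\X$ if $Z_{\mathbf i}$ is a fixed function of $X[\mathbf i]$. Two arrays are \emph{equivalent} if each is read from the other.

Let $\cL(A)$ be the space of real functions of $X_A$, modulo null sets. We call $\X$ \emph{non-redundant} if
\begin{equation}\label{nr}
\cL(A)\cap\cL(B)=\cL(A\cap B)\qquad\text{for all }A,B.
\end{equation}
This holds as soon as any two possible values of $X_A$ and $X_B$ that agree on $A\cap B$ can occur together. For sequences it is therefore implied by the positivity assumption of El-Dakkak, Peccati and Pr\"unster [2012].

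We call $\X$ \emph{primitive} if the only equivalence relations on $V$ that can be read from it are equality and the universal relation.

\subsection{Hoeffding decomposability}

Let $U_k(B)$ be the sum of the spaces $\cL(A)$ with $A\subset B$ and $|A|\le k$. The space of \emph{completely degenerate kernels} on $A$ is
\[
\Xi(A):=\{\varphi\in\cL(A):\ \E(\varphi\mid X_{A\sm a})=0\text{ for all }a\in A\}.
\]

\begin{definition}\label{d:hd}{\rm The exchangeable array $\X$ is \emph{Hoeffding decomposable} if, for all $B$ and $k\ge1$,
\[
U_k(B)\cap U_{k-1}(B)^\perp=\sum_{A\subset B,\ |A|=k}\Xi(A).
\]}
\end{definition}

As in the classical ANOVA decomposition, all statistics are allowed. For non-redundant sequences this agrees with the symmetric definition of Peccati [2004]; see Remark \ref{r:seq}.

\subsection{Urn arrays}

\begin{definition}{\rm An exchangeable array is an \emph{urn array} with parameter $\theta\in\mathbb R$ if, for each $A$ and each possible value of $X_A$, the support of $\mu_A$ is partitioned into \emph{cells} in such a way that
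\begin{equation}\label{urn}
\PP(X[A,v]=\tau\mid X_B)=\mu_A(\tau\mid c)\,
\frac{(\theta+|A|)\,\mu_A(c)+\#\{b\in B\sm A:\ X[A,b]\in c\}}{\theta+|B|}
\end{equation}
whenever $A\subset B$, $v\notin B$ and $\tau$ lies in the cell $c$. If there are several cells over $A$ we require $\theta+|A|>0$. If there is only one, the fraction is read as $1$.

The array is \emph{independent} if there is always a single cell. It is a \emph{P\'olya array} if every cell is a single type.}
\end{definition}

In dimension one these two extremes are the i.i.d.\ and the P\'olya sequences. The examples of El-Dakkak, Peccati and Pr\"unster [2012] have the two cells $\{d_1\}$ and $\{d_2,\dots,d_K\}$.

\subsection{Plan}

Section \ref{s:main} presents the seven families and the results. The characterization is proved in Section \ref{s:char}. Section \ref{s:tools} develops the tools for the classification, which is proved in Section \ref{s:proof}. Section \ref{s:graph} deals with graphs.

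\section{Seven families of P\'olya arrays}\label{s:main}

In each model below, the structure on $\{1,\dots,n\}$ has finitely many weighted \emph{regions}, of total weight $\theta+n$. The point $n+1$ is inserted in a region chosen proportionally to its weight. Regions of weight zero are discarded.

\medskip
\noindent{\bf Lines and circles.} In the uniform linear order $\mathsf L$ ($\theta=1$) and the uniform cyclic order $\mathsf C$ ($\theta=0$), the regions are the gaps left by the points, each of weight $1$. We write $\mathsf L'$ and $\mathsf C'$ for the same orders observed up to reversal.

\medskip
\noindent{\bf Stable trees.} Let $1<\alpha\le2$ and $\beta=1-1/\alpha$. The points are the leaves of a tree without vertices of degree two. Each edge has weight $\beta$, and each internal vertex of degree $k+1$ has weight $k(1-\beta)-1$. The new leaf is attached to the chosen vertex, or to the midpoint of the chosen edge. Starting from an edge between $1$ and $2$ gives the unrooted tree $\mathsf T_\alpha$, with $\theta=\beta-2$. Starting from an edge between a root and $1$ gives the rooted tree $\mathsf R_\alpha$, with $\theta=\beta-1$. This is the algorithm of Marchal [2008], which generates the shapes of the subtrees spanned by random leaves of the $\alpha$-stable tree.

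\medskip
\noindent{\bf Doubly stable trees.} Let $3/2\le\alpha<2$ and $\alpha'=1/(\alpha-1)\in(1,2]$. The model $\mathsf D_\alpha$ is $\mathsf R_\alpha$ together with, at each internal vertex, an \emph{inner} tree $\mathsf T_{\alpha'}$ whose leaves are the children of that vertex. With $k$ children the inner tree has total weight $k-\alpha$. We multiply its weights by $1/\alpha$, so that they add up to the weight of the vertex. The regions are the outer edges and the inner edges and vertices, and $\theta=\beta-1$.

\medskip
These arrays are exchangeable. Indeed, the probability of a labelled tree in $\mathsf T_\alpha$ or $\mathsf R_\alpha$ depends only on its degrees, and in $\mathsf D_\alpha$ the inner trees are independent and exchangeable given the outer tree. Each insertion subdivides the chosen region, raises its total weight by one, and leaves the other regions unchanged. The types over $A$ are the regions, except for some $|A|\le2$ where there is a single type. Hence all seven are P\'olya arrays. They are primitive, because the configurations of pairs are all the same up to reversal.

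\begin{theorem}\label{t:urn}
An exchangeable array is non-redundant and Hoeffding decomposable if and only if it is an urn array.
\end{theorem}

\begin{theorem}\label{t:class}
\begin{itemize}
\item[\bf (I)] Up to equivalence, the non-trivial primitive P\'olya arrays are exactly
\[
\mathsf L,\quad \mathsf L',\quad \mathsf C,\quad \mathsf C',\qquad
\mathsf T_\alpha,\ \mathsf R_\alpha\ \ (1<\alpha\le2),\qquad
\mathsf D_\alpha\ \ (3/2\le\alpha<2).
\]
\item[\bf (II)] Let $\X$ be primitive, non-redundant and Hoeffding decomposable. Then either $\X$ is independent, or one can read from it an array $\Z$ of this list, with the same parameter, whose regions are the cells of $\X$ over every set of at least three points.
\end{itemize}
\end{theorem}

In case (II), the sample influences the type of a new point over $A$ only through $X_A$ and the numbers of points in the regions of $\Z$. The parameter of a non-independent primitive array must lie in $(-2,-\frac32]\cup(-1,-\frac12]\cup\{0,1\}$.

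Recall that in an \emph{Ewens--Pitman partition} the point $n+1$ joins a given block of size $m$ with probability $(m-\sigma)/(\theta+n)$, and otherwise opens a new block (Pitman [1995]). We include the limiting case in which the points receive i.i.d.\ uniform colors from a finite set.

\begin{corollary}\label{c:graph}
A non-redundant exchangeable simple graph is Hoeffding decomposable if and only if it is an Erd\H os--R\'enyi graph, the union of the cliques on the blocks of an Ewens--Pitman partition, or the complement of such a union.
\end{corollary}

\begin{remark}{\rm Beyond graphs, we do not list the independent arrays, the imprimitive arrays, or the possible laws $\mu_A(\cdot\mid c)$ inside the cells. For these our answer is the rule (\ref{urn}).}
\end{remark}

\section{The urn characterization}\label{s:char}

\subsection{Framework}

We start with the analogue for arrays of the weak independence criterion of Peccati [2004].

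\begin{lemma}\label{l:weak}
$\X$ is Hoeffding decomposable if and only if
\begin{equation}\label{weak}
\E(\varphi\mid X_B)\in U_{|A|}(B)\qquad\text{for all }A,B\text{ and }\varphi\in\cL(A).
\end{equation}
\end{lemma}

\begin{proof}
The space $\Xi(A)$ is the orthogonal complement of $U_{|A|-1}(A)$ in $\cL(A)$. By induction, $U_k(B)$ is spanned by the $\Xi(A)$ with $A\subset B$, $|A|\le k$. So decomposability means that degenerate kernels of different orders are orthogonal. If this holds, $\E(\varphi\mid X_B)$ is orthogonal to $\Xi(C)$ for all $C\subset B$ with $|C|>|A|$, which gives (\ref{weak}). Conversely, (\ref{weak}) gives $\cL(A)\perp\Xi(B)$ when $|A|<|B|$.
\end{proof}

We shall use the following \emph{recurrence property}: almost surely, every tuple $\mathbf c$ disjoint from a finite set $B$ has infinitely many disjoint \emph{copies} over $B$, that is, tuples $\mathbf c'$ with $X[B,\mathbf c']=X[B,\mathbf c]$. It follows from de Finetti's theorem, applied to the configurations over $B$ of a sequence of disjoint tuples beginning with $\mathbf c$.

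\subsection{Two technical lemmas}

By (\ref{weak}), the prediction of a type over $A$ is a sum of functions of $|A|+1$ points, which need not include $A$. The main step is to show that only the sets $A\cup i$ are needed.

\begin{lemma}\label{l:add}
Let $\X$ be non-redundant and decomposable, and fix $A$. For every sufficiently large finite set $N$ disjoint from $A$, every $v\notin A\cup N$ and every function $\psi$, there is a function $r$ such that
\begin{equation}\label{add}
f:=\E\big(\psi(X[A,v])\mid X_{A\cup N}\big)=\sum_{i\in N}r(X[A,i]).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} Give each index $i$ under consideration its own spare index $i'$. Let $\Delta_i=I-(i\ i')$, where transpositions act on random variables by relabelling, and let $\Delta_J=\prod_{i\in J}\Delta_i$. For $J\subset A\cup N$, the operator $\Delta_J$ annihilates $U_k(A\cup N)$ when $|J|>k$. By (\ref{nr}),
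\begin{equation}\label{drop}
F\in\cL(B),\quad i'\notin B,\quad \Delta_iF=0\qquad\Longrightarrow\qquad F\in\cL(B\sm i).
\end{equation}

Suppose that $\Delta_i\Delta_jf\ne0$ for some distinct $i,j\in N$. Choose $J\subset N$ of maximal size with $h:=\Delta_Jf\ne0$. Then $2\le|J|\le|A|+1$ by (\ref{weak}), and $h\in\cL(A\cup J\cup J')$ by (\ref{drop}). If $A\subset P\subset A\cup(N\sm J)$ and $g\in\cL(P)$, then $gf$ is the conditional expectation of an element of $\cL(P\cup v)$. It thus lies in $U_{|P|+1}(A\cup N)$, and
\begin{equation}\label{kill}
\Delta_P(gh)=\Delta_P\Delta_J(gf)=0.
\end{equation}
By exchangeability, (\ref{kill}) holds for every $P\supset A$ disjoint from $J\cup J'$ with $|P|\le|N|-1$, and for every choice of distinct spares outside $P\cup J\cup J'$. For indicators $g$ these are countably many identities.

\smallskip
\emph{Step 2.} Fix a realization that satisfies these identities and the recurrence property, and for which $h\ne0$. Since $h$ changes sign under $(j\ j')$ for $j\in J$, there is a \emph{witness} $(u,u',\mathbf c)$ with $X[u,\mathbf c]\ne X[u',\mathbf c]$, where $\mathbf c$ has length at most $3|A|$. There are then infinitely many disjoint witnesses. All the choices below use fresh indices.

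Let $P_0$ consist of $A$ and the tuple $\mathbf c$ of a witness. At least two types over $P_0$ occur infinitely often. For each $a\in P_0$ take a witness $(u,u',\mathbf c_a)$, and choose the spare $a'\in\{u,u'\}$ so that $X[a',\mathbf c_a]\ne X[a,\mathbf c_a]$. Let $Q$ be the union of the tuples $\mathbf c_a$. For each $e\in Q$ choose a spare $e'$ whose type over $P_0$ differs from that of $e$, and take two copies of $(e,e')$ over $P_0\cup P_0'$.

Let $g_0$ and $g_e$ be the indicators that $X_{P_0\cup Q}$ and $X[P_0,e]$ take their realized values. For $S\subset P_0$, write $F^S$ for the realized value of $F$ after exchanging $a$ and $a'$ for all $a\in S$. Put $t_e^S=(\Delta_eg_e)^S\in\{-1,0,1\}$, so that $t_e^\emptyset=1$. In (\ref{kill}), take for $g$ the product of $g_0$ and of $m_e\in\{1,2\}$ versions of each $g_e$, evaluated at the copies of $e$. The size of $P$ is bounded in terms of $|A|$, so this is allowed for large $N$. We get
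\[
\sum_{S\subset P_0}(-1)^{|S|}\,h^S\,(\Delta_Qg_0)^S\prod_{e\in Q}(t_e^S)^{m_e}=0.
\]
Average over the exponents $m_e$. Since $(t+t^2)/2=\mathbf 1(t=1)$, only the sets $S$ with all $t_e^S=1$ remain. For such an $S$, replacing any $e$ by $e'$ destroys the required type over $P_0$, so $(\Delta_Qg_0)^S=g_0^S$. By the choice of the $\mathbf c_a$, this vanishes unless $S=\emptyset$. Hence $h=0$, a contradiction.

\smallskip
\emph{Step 3.} We now know from (\ref{drop}) that $\Delta_jf\in\cL(A\cup\{j,j'\})$ for $j\in N$. For $l\in N\cup v$, let $f_l$ be the version of $f$ built on $(N\cup v)\sm l$. By symmetry, $\Delta_jf_l$ is the same for all $l\ne j$. Therefore
\[
r_i:=\frac1{|N|}\sum_{l\in N\cup v}f_l-f_i
\]
is annihilated by $\Delta_j$ for every $j\in(N\cup v)\sm i$. By (\ref{drop}) and symmetry, $r_i=r(X[A,i])$. Finally $\sum_{i\in N}r_i=f_v=f$.
\end{proof}

\begin{lemma}\label{l:spec}
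Let $\X$ be non-redundant and satisfy the conclusion of Lemma \ref{l:add} for $A$. Then (\ref{urn}) holds for $A$, with a number $\theta$ that may depend on $X_A$.
\end{lemma}

\begin{proof}
Condition on $X_A$. Let $Y_0,Y_1,\dots$ be the types of the other points, with law $\mu$, and let $\mathcal F_n$ be generated by the configuration of $A$ and the points with types $Y_1,\dots,Y_n$. Define $T$ on $L^2(\mu)$ by $T\psi(Y_1)=\E(\psi(Y_0)\mid Y_1)$. It is self-adjoint, with spectrum in $[0,1]$ by de Finetti's theorem. If $T\psi=\psi$ then $\psi(Y_0)=\psi(Y_1)$ a.s., so $\psi$ is constant by (\ref{nr}). Write $H_t$ for the eigenspace of $t\in[0,1)$.

Conditioning (\ref{add}) on $Y_1$ gives $T\psi=(I+(n-1)T)r$. So, for large $n$ and $\psi\in H_t$,
\begin{equation}\label{cred}
\E(\psi(Y_0)\mid\mathcal F_n)=\frac{t}{1+(n-1)t}\sum_{i=1}^n\psi(Y_i).
\end{equation}
Conditioning on $\mathcal F_{n-1}$ and solving for $\E(\psi(Y_0)\mid\mathcal F_{n-1})$ gives the same formula with $n-1$. It thus holds for all $n$.

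Let $\psi_1\in H_a$, $\psi_2\in H_b$, $\psi_3\in H_c$. By (\ref{cred}) with $n=2$,
\[
\E\,\psi_1(Y_1)\psi_2(Y_2)\psi_3(Y_3)=\frac{c(a+b)}{1+c}\,\mu(\psi_1\psi_2\psi_3).
\]
Suppose $\mu(\psi_1\psi_2\psi_3)\ne0$. Symmetry of the left side gives $(c-a)(b-ac)=0$, together with the permuted identities. If $b$ is the largest eigenvalue and $b>0$, then $b>ac$, so $a=c$. If also $a\ne b$, then $c=ab$, so $a=c=0$. Thus either $a=b=c$, or two of the three vanish.

It follows that for $t>0$ the space $\mathbb R\oplus H_t$ is an algebra, and that $H_tH_s=\{0\}$ for distinct $s,t>0$. The algebra consists of the functions that are constant on the cells of a partition. If $H_t\ne\{0\}$, it contains the centered indicator of a cell, which vanishes nowhere. So $T$ has at most one eigenvalue $t\in(0,1)$. If it has one, (\ref{cred}) is (\ref{urn}) with $\theta+|A|=1/t-1$. If it has none, (\ref{urn}) holds with a single cell.
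\end{proof}

\subsection{Proof of Theorem \ref{t:urn}}

Even if $\theta$ depends on $X_A$, the rule (\ref{urn}) gives every type in the support of $\mu_A$ a positive probability given $X_B$. Adding points one at a time, we see that any two possible configurations that agree on their overlap can occur together.

In particular an urn array is non-redundant. By (\ref{urn}), forgetting one point of $B$ by conditional expectation maps $U_k(B)$ into the corresponding space for the remaining points. Iterating gives (\ref{weak}), so the array is decomposable.

Conversely, let $\X$ be non-redundant and decomposable. By Lemmas \ref{l:add} and \ref{l:spec}, we need only show that $\theta$ is constant. Suppose that $X_A$ has several cells, with parameter $\theta$, and let $B\supset A$. Applying (\ref{urn}) to $A\subset B\cup j$ shows that the centered indicator of a cell over $A$ is a non-zero eigenfunction of the operator $T$ attached to $X_B$, with eigenvalue $1/(\theta+|B|+1)$. So $X_B$ has several cells and the same parameter. Since any two possible configurations occur together on disjoint sets, $\theta$ is constant. \rule{0.5em}{0.5em}

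\begin{remark}\label{r:seq}{\rm Consider a non-redundant sequence that is decomposable in the symmetric sense. Orthogonality in samples of size $k+1$ shows that a symmetric degenerate kernel of order $k\ge2$ is orthogonal to every function of one observation. Hence $\E(\psi(X_{n+1})\mid X_1,\dots,X_n)$ is additive, and Lemma \ref{l:spec} with $A=\emptyset$ shows that the sequence is an urn array. The converse follows by symmetrization.}
\end{remark}

\section{The geometry of urn arrays}\label{s:tools}

\subsection{Framework}

Let $\X$ be an urn array. By (\ref{urn}) and the conditional Borel--Cantelli lemma, almost surely every type in the support of every $\mu_A$ occurs infinitely often. Fix such a realization, and let $G$ be its automorphism group. By the back-and-forth argument, two tuples lie in the same $G$-orbit exactly when they have the same configuration. So invariant relations are read from $\X$, and can be evaluated at new random points. The array is primitive exactly when $G$ is primitive on $V$, and $G$ is then transitive.

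A set or relation is \emph{$A$-definable} if it is invariant under the pointwise stabilizer $G_A$. There are finitely many $A$-definable relations of each arity. We identify types and cells over $A$ with infinite subsets of $V\sm A$, and write $c_A(v)$ for the cell of $v$. The types are the orbits of $G_A$.

For a type $\tau$ over $A\subset B$, the rule (\ref{urn}) reads
\[
(\theta+|B|)\mu_B(\tau)=(\theta+|A|)\mu_A(\tau)+\sum_{b\in B\sm A}\mu_A(\tau\mid c_A(b)).
\]
Comparing the pairs $(A,B)$, $(A,B\cup v)$ and $(B,B\cup v)$ gives
\begin{equation}\label{dense}
\mu_B(\tau\mid c_B(v))=\mu_A(\tau\mid c_A(v)).
\end{equation}
So $c_B(v)$ is contained in $c_A(v)$ and meets each of its types.

Call $S\subset V$ \emph{solid} if $S\sm A$ is a union of cells over $A$ for some $A$. In a P\'olya array every definable set is solid. From (\ref{dense}) we obtain:
\begin{itemize}
\item[(S)] If $S$ is $A$-definable and each type over $A$ inside $S$ meets a cell (over some set) contained in $S$, then $S\sm A$ is a union of cells over $A$. This applies in particular to every solid $A$-definable set.
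\end{itemize}
The \emph{weight} of a solid $A$-definable set is
\[
w(S):=(\theta+|A|)\,\mu_A(S\sm A)-|S\cap A|.
\]
By (\ref{urn}) it does not depend on $A$. It is additive and $G$-invariant, with $w(V)=\theta$, and each point has weight $-1$. We shall constantly use the following positivity property:
\begin{itemize}
\item[(P)] If $S$ is solid and $A$-definable, and $\emptyset\ne S\subsetneq V\sm A$, then $w(S)>0$.
\end{itemize}
Finally, a \emph{module} is a set $K$ that lies in a single cell over every finite set disjoint from $K$.

\subsection{Weights, modules and orders}

\begin{lemma}\label{l:fub}
Let $R$ be an $A$-definable relation on pairs of distinct points of $V\sm A$, all of whose sections are solid. Then $a\mapsto w(R(a,\cdot))$ is constant on each cell over $A$.
\end{lemma}

\begin{proof}
Let $\tau$ be a type in the cell $c$, let $a\in\tau$, and let $i,j$ be new points. Revealing $i$ first gives $\mu_A(\tau)\,w(R(a,\cdot))=(\theta+|A|+1)\,\PP(i\in\tau,R(i,j)\mid X_A)$. Revealing $j$ first and using (\ref{dense}), the last probability equals $\mu_A(\tau\mid c)\,\PP(i\in c,R(i,j)\mid X_A)$.
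\end{proof}

\begin{lemma}\label{l:mod}
Let $E$ be an $A$-definable equivalence relation with solid classes on a subset of $V\sm A$. Let $K$ be a class and $u\in K$.
\begin{itemize}
\item[(i)] If $w(K)\le0$, then $K$ is a module.
\item[(ii)] Let $K'$ be the set of points of $K$ that lie in $c_B(u)$ for every $B$ disjoint from $K$. If $K$ is infinite, then $K'$ is infinite and solid, and $w(K')\ge\min(w(K),0)$.
\item[(iii)] If the classes of $E$ are infinite, then $E$ has an $A$-definable refinement whose classes are infinite solid modules.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose that a cell $c$ over a set $B\supset A$ disjoint from $K$ splits $K$. Each of $K\cap c$ and $K\sm c$ is definable over $B$ and a point of the other. By (P), $w(K)>0$.

(ii) The set $K'$ is $(A\cup u)$-definable. Let $v\in K'\sm u$ and $z\in c_{A\cup u}(v)$, so that $z\in K$. If $B\supset A$ is disjoint from $K$, then $c_{B\cup u}(z)$ meets the type of $v$ over $A\cup u$ by (\ref{dense}). It thus meets $K'$, and $z\in c_B(u)$. Hence $K'$ is solid.

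We may assume $K'\ne K$. Then there are several cells over $A\cup u$, and $w(K)+1=w(K\sm u)>0$. Return to the random array, and condition on $X_{A\cup u}$ and on a further fixed index $v$ lying in $K$. For large $n$ put $B_n=\{1,\dots,n\}\sm K$. Given $B_n=B$ and $X_{B\cup u}$, the point $v$ lies in a solid $(B\cup u)$-definable set $S\subset K\sm u$ with probability $w(S)/(w(K)+1)$. To see this, reveal $B\cup u$, then $v$, then the remaining indices: by (\ref{urn}), the probability that the latter all fall in $K$ does not depend on where $v$ fell in $K$.

The set $K\cap c_B(u)$ either equals $K$ or has positive weight, as in (i). Therefore
\[
\PP\big(v\in c_{B_n}(u)\big)\ge\frac{\min(w(K),0)+1}{w(K)+1}>0.
\]
As $n\to\infty$, the left side decreases to $\PP(v\in K')=(w(K')+1)/(w(K)+1)$. This gives the bound. It also shows that $K'\sm u$ contains a type, and so is infinite.

(iii) The sets $K'$ are the classes of an $A$-definable refinement of $E$. Iterate this construction. It stabilizes, because there are finitely many $A$-definable binary relations.
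\end{proof}

The \emph{levels} of a total preorder are the classes of its associated equivalence relation.

\begin{lemma}\label{l:ord}
Let $\rho\subset V\sm A$ be solid and $A$-definable, with an $A$-definable total preorder whose sections are solid.
\begin{itemize}
\item[(i)] If $\rho$ is a cell over $A$ with at least two levels, then there is $\beta>0$ such that $\rho$ and all the sets $\rho_{<b}$, $\rho_{>b}$ $(b\in\rho)$ have weight $\beta$, and every level has weight $-\beta$. In particular, a linearly ordered cell has weight $1$.
\item[(ii)] If every level has weight $-w(\rho)<0$, then $\rho$ is a cell over $A$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Lemma \ref{l:fub}, $x=w(\rho_{<b})$ and $y=w(\rho_{>b})$ do not depend on $b$. So all levels have the same weight $-\beta$, and the points strictly between two given levels have weight $\beta$. We have $y>0$ by (P): some $\rho_{>b}$ is non-empty, and it is not all of $\rho\sm b$, since $G_A$ does not fix $b$. Let $i,j,k$ be new points. Compute the probability that they lie in $\rho$ with $i<j<k$, revealing them in the orders $(i,k,j)$, $(i,j,k)$ and $(j,k,i)$. Up to a common positive factor, the results are $y\beta$, $y^2$ and $yx$. Hence $x=y=\beta$, and $w(\rho)=x+y-\beta=\beta$.

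(ii) The levels are modules by Lemma \ref{l:mod}(i), so every cell in $\rho$ is a union of levels. If there were several cells, each would have positive weight, hence at least two levels, hence weight $w(\rho)$ by (i). This is impossible.
\end{proof}

\subsection{The skeleton}

Call an invariant relation on tuples of distinct points \emph{solid} if its sections in each single coordinate are solid. The \emph{skeleton} $\X^0$ is the array that records, for each tuple, which solid relations it satisfies. A P\'olya array is equivalent to its skeleton.

\begin{lemma}\label{l:skel}
$\X^0$ is a P\'olya array with the same parameter and the same weights as $\X$. It is non-trivial if $\X$ is not independent.
\end{lemma}

\begin{proof}
Solid relations are closed under Boolean operations, permutations of coordinates and addition of dummy coordinates. So a type of $\X^0$ over a tuple $\mathbf a$ is a section $R(\mathbf a,\cdot)$ of a solid relation. By Lemma \ref{l:fub}, the level sets of $\mathbf a\mapsto w(R(\mathbf a,\cdot))$ are solid relations. This weight is therefore a function of $X^0[\mathbf a]$. Summing (\ref{urn}) over $R(\mathbf a,\cdot)$ now gives a prediction that depends only on $\X^0$, and it is the P\'olya rule.

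Suppose that $q\ne q'$ are cells over $A$. Consider tuples $(\mathbf a,u,v)$ with $\mathbf a$ of length $|A|$, and the property that $u$ and $v$ lie in the same cell over $\mathbf a$. Let $R$ be the set of tuples whose coordinates belong to cells such that every tuple drawn from these cells has the property. By (S), $R$ is solid. It omits $(A,u,v)$ when $u\in q$ and $v\in q'$. By Lemma \ref{l:mod}(iii), $q$ contains an infinite solid module $K$, definable over $A$ and any one of its points. Each point of $K$ thus lies in a cell contained in $K$, so $R$ contains $(\mathbf a,u,v)$ when $\mathbf a$ lies in $q'$ and $u,v\in K$. Hence $\X^0$ is non-trivial.
\end{proof}

In the tree models, a \emph{star} is a tuple whose tree has only one internal vertex. In $\mathsf D_\alpha$ we require the same of the inner tree. The \emph{branches} at a vertex are the sets of leaves of the subtrees obtained by deleting it, the subtree containing the root being excluded. For an inner vertex, each leaf stands for all the points descending from that child.

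\begin{lemma}\label{l:reg}
Let $\Z$ be one of the seven models, read from $\X^0$, and suppose that $w$ gives its regions the weights of Section \ref{s:main}. Let $|A|\ge3$, or $|A|\ge1$ if $\Z$ is rooted. Then every gap or edge region over $A$ is a cell. The same holds for vertex regions, provided that $\X^0$ has a single configuration on the stars of each length.
\end{lemma}

\begin{proof}
Order the points of a gap or edge region $\rho$ by their position along it. A new point leaves a region of weight $w(\rho)$ on each side, so its level has weight $-w(\rho)$. Lemma \ref{l:ord}(ii) applies.

Now let $\rho$ be a vertex region. Form a star $\mathbf a$ by choosing one point in each branch that meets $A$. Then $\rho=\rho(\mathbf a)$ is the union of the other branches. Opening a new branch increases the weight of the vertex. So the branches in $\rho$ have negative weight, and are modules. Apply Lemma \ref{l:mod}(ii) to the single class $K=\rho$. Each resulting set $K'$ is a union of branches and has non-negative weight, so it contains more than one branch.

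Let $R$ be the set of stars $(\mathbf a,u,v)$ such that $u$ and $v$ lie in the same set $K'$ of $\rho(\mathbf a)$. It is non-empty and invariant, and it is unaffected when a coordinate moves within its branch. A branch can be defined from $\Z$ without using any prescribed one of its points, so it contains a cell around that point. By (S), $R$ is solid. By hypothesis it then contains all stars of its length. Hence $\rho$ is a module, and so a cell over $A$.
\end{proof}

\section{Proof of Theorem \ref{t:class}}\label{s:proof}

Part (II) follows from Part (I). Indeed, by Theorem \ref{t:urn} and Lemma \ref{l:skel}, the skeleton of a non-independent $\X$ as in (II) is a non-trivial P\'olya array. It is primitive because it is read from $\X$. So it is equivalent to one of the seven models, and Lemma \ref{l:reg} applies.

From now on $\X$ is a non-trivial primitive P\'olya array, so cells are types.

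\subsection{Invariant hierarchies}

\begin{lemma}\label{l:forest}
Let $q$ be a type over $A$, with a non-empty $A$-definable strict partial order in which the points above any given point form a chain. Then comparability is an equivalence relation on $q$.
\end{lemma}

\begin{proof}
The sets $D(a)=\{u:u\preceq a\}$ all have the same weight. If $b\prec a$, the set $S=D(a)\sm(D(b)\cup a)$ therefore has weight $1$. The type of $a$ over $A\cup b$ is an infinite chain and an orbit, so it has no least element. Hence $S$ contains a type over $A\cup\{a,b\}$ made of points between $b$ and $a$. This type has weight $1$ by Lemma \ref{l:ord}, so it equals $S$ by (P). Thus every element of $D(a)$ is comparable with $b$. So each $D(a)$ is a chain, and comparability is transitive.
\end{proof}

A family of sets is \emph{laminar} if any two members are nested or disjoint. Call $\X$ \emph{arborescent} if $G$ is $2$-transitive and some $\mathsf R_\alpha$, with the weights of Section \ref{s:main}, can be read from $\X$.

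\begin{lemma}\label{l:lam}
If $G$ preserves a laminar family containing a proper subset of $V$ with at least two points, then $\X$ is equivalent to $\mathsf L$ or is arborescent.
\end{lemma}

\begin{proof}
Adding $V$, and unions and intersections of chains, preserves laminarity. For $a\ne b$, let $S(a,b)$ be the intersection of the members containing $a$ and $b$. For fixed $a$, inclusion of the sets $S(a,b)$ is a total preorder on $V\sm a$, with at least two levels.

Suppose first that it has an $a$-definable initial segment $I$ with $\emptyset\ne I\ne V\sm a$. Put $I_a=I\cup a=\bigcup_{b\in I}S(a,b)$, and transport this set to all points by $G$. The sets $I_a$ form a laminar family, and they are distinct by primitivity. By Lemma \ref{l:forest} and primitivity, their inclusion order is a linear order on $V$. By Lemma \ref{l:ord}, $\theta=1$, and all half-lines and all types have weight $1$. All gaps then have weight $1$, so the types are the gaps, and $\X$ is equivalent to $\mathsf L$.

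Suppose now that there is no such segment. Then every type $q$ over $a$ meets at least two levels. By both parts of Lemma \ref{l:ord}, $q$ remains a single type over $\{a,b\}$ for every $b\notin q\cup a$. So it lies entirely above or entirely below $b$. The types over $a$ are thus linearly ordered, and the lowest is an initial segment. Hence $V\sm a$ is a single type, and $G$ is $2$-transitive.

Let $\beta=w(V\sm a)$, so that $\theta=\beta-1$. By Lemma \ref{l:ord}(i), $V\sm S(a,b)$ has weight $\beta$, so $w(S(a,b))=-1$. Each set $S=S(a,b)$ is partitioned into branches, two distinct points $c,c'$ lying in the same branch when $S(c,c')\ne S$. By Lemma \ref{l:ord}(i) again, each branch has weight $\beta-1$. On a finite set $A$, the sets $S(a,b)$ with $a,b\in A$ define a rooted tree. An edge region is a branch (or $V$) minus a set $S(a,b)$ or a point, so it has weight $\beta$. The region of a vertex with $k$ children has weight $k(1-\beta)-1$. Taking $k=2$ gives $\beta\le1/2$. These are the weights of $\mathsf R_\alpha$ for $\alpha=1/(1-\beta)$.
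\end{proof}

\subsection{The basic cases}

\begin{lemma}\label{l:one}
If $G$ is not $2$-transitive, then $\X$ is equivalent to $\mathsf L$.
\end{lemma}

\begin{proof}
Call $X[a,b]$ the \emph{color} of $(a,b)$, and write $\bar r$ for the reversal of a color $r$. A \emph{clan} is a set $M$ such that $X[a,b]$ does not depend on $b\in M$ when $a\notin M$. Unions of clans with a common point are clans. A \emph{cut} of color $r$ is a partition of a clan into non-empty sets $P,Q$ such that all pairs in $P\times Q$ have color $r$. If two clans $N,L$ overlap (meet without being nested), then $(N\sm L,N\cap L)$ and $(N,L\sm N)$ are cuts of the same color. Indeed, $X[x,z]=X[x,y]=X[z,y]$ for $x\in N\sm L$, $z\in N\cap L$, $y\in L\sm N$.

The clans that no clan overlaps form an invariant laminar family. By Lemma \ref{l:lam}, we may assume that $V$ is the only one with at least two points. By Lemma \ref{l:mod}(iii), applied to a type over a point, there is an infinite proper clan $M$. It is overlapped, so it has a cut $(P,Q)$, of color $r$ say.

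Call a pair \emph{bad} if its color is neither $r$ nor $\bar r$, or if $r\ne\bar r$ and it lies in a cyclic triangle of color $r$. No bad pair crosses a cut of color $r$ or $\bar r$, because a cyclic triangle with two vertices in a clan lies in that clan. Let $N$ be the union of all clans $L\supset M$ such that no bad pair joins $P$ to $L\sm P$. It is the largest such clan.

Suppose that a clan $L$ overlaps $N$. Any two bipartitions of $N$ separate a common pair, so the cut $(N\sm L,N\cap L)$ has color $r$ or $\bar r$. The same then holds for $(N,L\sm N)$, and $N\cup L$ contradicts maximality. Hence $N=V$. The invariant graph of bad pairs is thus disconnected, and so empty by primitivity. Since $G$ is not $2$-transitive, $r\ne\bar r$, and $r$ defines a linear order. Apply Lemma \ref{l:lam} to its initial segments.
\end{proof}

\begin{lemma}\label{l:two}
If $G$ is $2$-transitive and $G_a$ is imprimitive on $V\sm a$, then $\X$ is equivalent to $\mathsf L'$ or is arborescent.
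\end{lemma}

\begin{proof}
Choose a minimal $a$-definable equivalence relation on $V\sm a$ other than equality, and transport it to all points by $G$. It is not universal. Its classes, the \emph{classes of $a$}, are infinite and have a common weight $\gamma$. They are modules by minimality and Lemma \ref{l:mod}(iii). Write $C_a(b)$ for the class of $a$ containing $b$. We claim:
\begin{itemize}
\item[$(*)$] If $K$ is a class of $a$ and $b\notin K\cup a$, then $K\subset C_b(a)$ or $K$ is a class of $b$.
\end{itemize}
Let $u\in K$ and $L=C_b(u)$. If $L\subsetneq K$, then $K\sm L$ has weight $0$, contrary to (P) over $\{a,b,u\}$. If $L$ has a point $z\notin K$, then $K$ lies in one type over $\{b,z\}$, so $K\subset L$. Thus $K\subset L$ in all cases. When $a\notin L$, the symmetric argument gives $L\subset K$. This proves $(*)$.

Call $a$ an \emph{end} of the triple $\{a,b,c\}$ if $c\in C_a(b)$. Fix $a$, and write $u\preceq v$ if $u\notin C_v(a)$. By $(*)$ this is equivalent to $C_v(a)\subset C_u(a)$, so $\preceq$ is a preorder on $V\sm a$. By minimality, its restrictions to the classes of $a$ are either all universal or all antisymmetric.

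In the first case no triple has two ends, so $C_a(b)\cap C_b(a)=\emptyset$ for all $a\ne b$. Together with $(*)$, this shows that the classes of all points form a laminar family, and Lemma \ref{l:lam} applies.

In the second case no triple has exactly one end. Either every triple with an end has three, or $\prec$ is non-empty on the classes. Consider the latter possibility. If $u\prec v$ and $u\prec v'$ in a class of $a$, with $v,v'$ incomparable, then $u$ is the only end of $\{u,v,v'\}$, which is excluded. By Lemma \ref{l:forest} and minimality, each class is a chain. So every triple with an end has exactly two, and we call its third point the \emph{middle}.

For fixed $a,b$, the three sets of points $c$ for which the middle of $\{a,b,c\}$ is $c$, $b$ or $a$ have the same weight $x$, by exchangeability. The first is a chain, so $x\ge1$. The first two partition $C_a(b)\sm b$, so $\gamma=2x-1$. The third is a union of classes of $a$ by $(*)$, so $x\ge\gamma$. Hence $x=\gamma=1$, and the third set is a single class $O_a(b)$. Since $c\in O_a(b)$ if and only if $b\in O_a(c)$, the classes of $a$ are matched in opposite pairs.

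Under either possibility, let $\Lambda(a,b)$ consist of $a$, $b$ and the points $c$ such that $\{a,b,c\}$ has an end. It equals $a\cup C_a(b)$ under the former, and $a\cup C_a(b)\cup O_a(b)$ under the latter. So $\Lambda(a,c)=\Lambda(a,b)$ for all $c\in\Lambda(a,b)\sm a$, and any two points of such a set determine it. Suppose that $c\notin\Lambda(a,b)$. Take $b'\in C_a(b)\sm b$ and $c'\in C_a(c)\sm c$. Then $a$ is the only common point of $\Lambda(b,b')$ and $\Lambda(c,c')$, although its type over $\{b,b',c,c'\}$ is infinite. Hence $\Lambda(a,b)=V$.

This rules out the former possibility. Under the latter, $a$ has two classes, both chains. Join them end to end, with $a$ placed $\preceq$-above both. In the resulting linear order the classes of every point are its two half-lines, so $G$ preserves the order up to reversal. Half-lines and gaps have weight $1$, and so do types over two or more points, by Lemma \ref{l:ord}. Thus $\X$ is equivalent to $\mathsf L'$.
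\end{proof}

\subsection{Conclusion}

The \emph{derivative} of $\X$ at $a$ is the array $\mathbf i\mapsto X[a,\mathbf i]$ on $V\sm a$. It is a P\'olya array with parameter $\theta+1$ and group $G_a$. Since $\X$ is non-trivial, repeated derivation eventually destroys primitivity. Let $m(\X)\ge0$ be the number of derivations that can be made before this happens. By Lemmas \ref{l:one} and \ref{l:two}, the $m(\X)$-th derivative is $\mathsf L$, $\mathsf L'$ or arborescent. In particular,
\begin{equation}\label{range}
\theta+m(\X)\in\{1\}\cup(-1,-\tfrac12].
\end{equation}

\medskip
\noindent\emph{Step 1: the array at a vertex.} Let $\X$ be arborescent with $\alpha<2$. Define its \emph{vertex array} $\Y$ by giving $Y_{\{1,\dots,n\}}$ the law of $X_{\{1,\dots,n\}}$ conditioned on $(1,\dots,n)$ being a star of $\mathsf R_\alpha$. These laws are exchangeable. They are consistent, because the vertex region of a star has the fixed weight $n/\alpha-1$.

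The branches have weight $-1/\alpha$, so they are modules. A type $\tau$ in the vertex region of a star $A$ is thus a union of branches. For a star $B\supset A$, its predictive probability in $\Y$ is
\[
\frac{w(\tau)+|\tau\cap B|/\alpha}{|B|/\alpha-1}=\frac{\alpha w(\tau)+|\tau\cap B|}{|B|-\alpha}.
\]
So $\Y$ is a P\'olya array with parameter $-\alpha\in(-2,-1)$. It has one configuration on pairs, and is therefore primitive. By (\ref{range}), either $\Y$ is trivial, or $m(\Y)=1$ and its derivative is arborescent. In both cases $\Y$ has one configuration on triples. When $\alpha=2$ we take $\Y$ to be trivial.

By Lemma \ref{l:reg}, the configuration of a tuple whose tree is binary is determined by that tree. We conclude:
\begin{itemize}
\item[$(**)$] An arborescent array has three or four configurations on triples, three of which form an orbit of $\Sy_3$. The same holds for $\mathsf L'$.
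\end{itemize}

\medskip
\noindent\emph{Step 2: $m(\X)\le1$.} By passing to a derivative, it suffices to exclude $m(\X)=2$. If the second derivative satisfies $(**)$, then $\Sy_5$ acts on the at most four configurations of $5$-tuples with an orbit of size at least three. But $\Sy_5$ has no subgroup of index three or four.

If the second derivative is $\mathsf L$, the two configurations of quadruples define an alternating sign $\varepsilon(a,b,c,d)$, and each $\varepsilon(a,b,\cdot,\cdot)$ is a linear order. On five points $a_0,\dots,a_4$, let $s_i$ be $(-1)^i$ times the sign of the quadruple omitting $a_i$. Three of the $s_i$ are equal. The corresponding three points then form a cycle in the order defined by the other two, a contradiction.

\medskip
\noindent\emph{Step 3: the case $m(\X)=1$.} If the derivative is $\mathsf L$, the two configurations of triples define an alternating sign that gives a linear order when one point is fixed. This is a cyclic order, and $\X$ is equivalent to $\mathsf C$.

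Otherwise $\Sy_4$ acts on three or four configurations of quadruples. It cannot act transitively on four. If it did, every $4$-set would have a point fixed by its setwise stabilizer in $G$, whereas a $4$-set forming a balanced binary tree in the derivative is permuted transitively. So the three configurations in $(**)$ form an orbit of $\Sy_4$, with dihedral stabilizers. Each of them thus splits the quadruple invariantly into two pairs. In terms of the derivative at $a$, the partner of $a$ is the middle of the other three points (for $\mathsf L'$), or the one that branches off first (for a tree).

Suppose that the derivative is $\mathsf L'$, and that $b,c,d,e$ are in this order as seen from $a$. The pairings of $\{a,b,c,d\}$ and $\{a,b,d,e\}$ show that the order seen from $b$ is $a,e,d,c$. So $b$ is paired with $d$ in $\{b,c,d,e\}$. The unoriented circle obtained by closing the line at $a$ is therefore invariant, and $\X$ is equivalent to $\mathsf C'$.

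Suppose that the derivative is arborescent. Let $\mathcal T_a$ be its tree, with the root labelled $a$. Then $\mathcal T_a$ and $\mathcal T_b$ agree on all $4$-sets containing $a$ and $b$. Any four points other than $a$ can be named $b,c,d,e$ so that $c,d,e$ do not all lie in one branch hanging from the path between $a$ and $b$ in $\mathcal T_a$. (If one choice fails, exchange $b$ and $c$.) The $4$-sets containing $a$ and $b$ tell where $c,d,e$ leave this path and which of them share a branch, so they determine the tree on all five points. Hence $\mathcal T_a$ and $\mathcal T_b$ agree on $\{b,c,d,e\}$. Since a tree is determined by its quadruples, the unrooted tree $\mathcal T_a$ is $G$-invariant.

The configurations of its stars of length five are permuted by $\Sy_5$. They correspond to the configurations of quadruples in the vertex array $\Y$ of the derivative. If $\Y$ were non-trivial, then Step 1 and $(**)$, applied to the derivative of $\Y$, would again give $\Sy_5$ an orbit of size three or four. So $\Y$ is trivial. By Lemma \ref{l:reg} the derivative of $\X$ is equivalent to $\mathsf R_\alpha$, and so $\X$ is equivalent to $\mathsf T_\alpha$.

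\medskip
\noindent\emph{Step 4: the arborescent case.} If the vertex array $\Y$ is trivial, then $\X$ is equivalent to $\mathsf R_\alpha$ by Lemma \ref{l:reg}. Otherwise Steps 1 and 3 show that $\Y$ is equivalent to some $\mathsf T_{\alpha'}$. Comparing parameters gives $\alpha=1+1/\alpha'\in[3/2,2)$. As the branches are modules, the configuration of a star depends only on the branches containing its points. So $\Y$ defines an inner tree on the children of every vertex, and by Step 1 its weights are those of $\mathsf T_{\alpha'}$ divided by $\alpha$. Thus $\mathsf D_\alpha$ is read from $\X$, and its stars of each length have a single configuration. By Lemma \ref{l:reg}, $\X$ is equivalent to $\mathsf D_\alpha$. This completes the proof. \rule{0.5em}{0.5em}

\section{Proof of Corollary \ref{c:graph}}\label{s:graph}

Erd\H os--R\'enyi graphs and uniform colorings give independent arrays, and the other Ewens--Pitman partitions give P\'olya arrays. So the listed graphs are decomposable by Theorem \ref{t:urn}. Conversely, let the graph $\X$ be a non-trivial urn array.

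Suppose that $\X$ is imprimitive. After complementation if necessary, it is a disjoint union of cliques. If the two types over a point are distinct cells, the blocks are solid and have a common weight $-\sigma$. A new point then joins a block containing $m$ of the $n$ sampled points with probability $(m-\sigma)/(\theta+n)$. If there is one cell, it joins each existing block with a fixed probability $p>0$. The remaining probability $1-kp$, where $k$ is the number of blocks, can never be negative. So $1/p$ is an integer, and we obtain the uniform coloring.

Suppose that $\X$ is primitive and not independent, and let $\Z$ be given by Theorem \ref{t:class}. There are arbitrarily large sets none of whose quadruples has an $\Sy_4$-invariant $\Z$-configuration: take any set for lines and circles, and a set with a binary tree otherwise. By Ramsey's theorem, such a set contains a complete or empty subgraph on four points. This is impossible, since $\Z$ is read from $\X$.

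Suppose finally that $\X$ is primitive and independent. By the Aldous--Hoover theorem (Aldous [1985]), there are a random symmetric kernel $W$ on $[0,1]^2$ and independent uniform variables $\xi_i$ such that, given these, the edges are independent with probabilities $W(\xi_i,\xi_j)$. Independence of the array and the law of large numbers give constants $p,\lambda_0,\lambda_1$ such that, almost surely,
\[
\int_0^1W(\xi_1,z)\,dz=p,\qquad\int_0^1W(\xi_1,z)W(\xi_2,z)\,dz=\lambda_{X_{12}}.
\]
If $\lambda_0\ne\lambda_1$, then $X_{12}$ is a function of $W,\xi_1,\xi_2$. So $W$ is $\{0,1\}$-valued, and
\[
\|W(\xi_1,\cdot)-W(\xi_2,\cdot)\|_2^2=2(p-\lambda_{X_{12}}).
\]
By separability of $L^2$, the left side is arbitrarily small with positive probability. Hence $p\in\{\lambda_0,\lambda_1\}$. Then adjacency or non-adjacency is transitive, contrary to primitivity. So $\lambda_0=\lambda_1$, and the square of the self-adjoint operator $W$ has a constant kernel. Thus $W$ vanishes on centered functions, and $W=p$ almost everywhere. \rule{0.5em}{0.5em}

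\section*{References}
{\small\parindent0pt\parskip2pt

S.A. Adeleke and P.M. Neumann [1996]. Primitive permutation groups with primitive Jordan sets. \emph{J. London Math. Soc.} 53.

D.J. Aldous [1985]. Exchangeability and related topics. \emph{Lecture Notes in Math.} 1117.

P. Berti, E. Dreassi, F. Leisen, L. Pratelli and P. Rigo [2023]. Kernel based Dirichlet sequences. \emph{Bernoulli} 29.

P.J. Cameron [1976]. Transitivity of permutation groups on unordered sets. \emph{Math. Z.} 148.

T. Can and T. R\"ud [2026]. Measures on Cameron's treelike classes and applications to tensor categories. arXiv:2603.03690.

O. El-Dakkak and G. Peccati [2008]. Hoeffding decompositions and urn sequences. \emph{Ann. Probab.} 36.

O. El-Dakkak, G. Peccati and I. Pr\"unster [2012]. Exchangeable Hoeffding decompositions over finite sets: a combinatorial characterization and counterexamples. arXiv:1205.5138.

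T. Gallai [1967]. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18.

N. Harman, I. Nekrasov and A. Snowden [2023]. Arboreal tensor categories. arXiv:2308.06660.

N. Harman and A. Snowden [2022]. Oligomorphic groups and tensor categories. arXiv:2204.04526.

W. Hoeffding [1948]. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.} 19.

S. Janson and K. Nowicki [1991]. The asymptotic distributions of generalized $U$-statistics with applications to random graphs. \emph{Probab. Theory Related Fields} 90.

T. Le Minh, S. Donnet, F. Massol and S. Robin [2023]. Hoeffding-type decomposition for $U$-statistics on bipartite networks. arXiv:2308.14518.

P. Marchal [2008]. A note on the fragmentation of a stable tree. \emph{Fifth Colloquium on Mathematics and Computer Science}, DMTCS Proceedings.

M.-T. Nguyen [2023]. Formal construction of some exchangeable structures. arXiv:2311.05002.

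G. Peccati [2004]. Hoeffding-ANOVA decompositions for symmetric statistics of exchangeable observations. \emph{Ann. Probab.} 32.

J. Pitman [1995]. Exchangeable and partially exchangeable random partitions. \emph{Probab. Theory Related Fields} 102.

H. Sariev and M. Savov [2023]. Characterization of exchangeable measure-valued P\'olya urn sequences. arXiv:2305.10083.

}
\end{document}
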